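# Tight exponents for norm maximization in fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knauer, König and Werner showed that maximizing an $\ell_p$-norm over a polytope given by $n$ inequalities in $\mathbb R^d$ is W[1]-hard, and has no $n^{o(d)}$ algorithm under ETH. We determine the constant in the exponent. Under the Strong Exponential Time Hypothesis (SETH), for every rational $p\in(1,\infty)$, the optimal running time is $n^{(1/2-o(1))d}$, which matches vertex enumeration. The optimal dependence on the accuracy of a $(1-1/\beta)$-approximation is $\beta^{(1/2-o(1))d}$. Both bounds also hold for the width of a point set. For zonotopes we show that the known exponent $d-1$ is optimal in every dimension $d\ge3$.

## 1. Introduction

Fix a rational $p\in(1,\infty)$. The input of $\mathrm{Normmax}_p$ is a $0$-symmetric polytope $P\subset\mathbb R^d$, given by $n$ rational inequalities, and a number $\gamma\in\mathbb Q$. The question is whether $\max_{x\in P}\|x\|_p^p\ge\gamma$. A *$\beta$-approximation* is a number between $(1-1/\beta)\max_P\|x\|_p$ and $\max_P\|x\|_p$.

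The dimension is a constant throughout, and hidden constants may depend on it arbitrarily. The notation $O^*$ also hides polynomials in $\log n$, $\log\beta$ and the largest bit length of an input number.

### Previous results

Knauer, König and Werner [KKW] proved that $\mathrm{Normmax}_p$ is W[1]-hard with parameter $d$ for integers $p\ge2$, and that ETH excludes time $n^{o(d)}$. To my knowledge this is still the best lower bound; it is the one quoted in the recent paper [D+]. Their reduction from $k$-Clique on $v$ vertices has $d=2k$ and up to $\Theta(v^2)$ inequalities. It would therefore give only $n^{d/4}$ even if brute force were optimal for Clique. The best upper bound is $O^*(n^{\lfloor d/2\rfloor})$ for $d\geq 2$, by vertex enumeration [Cha].

For approximation, [KKW] exclude time $f(d)\,\mathrm{poly}(\beta,d,n)$ and give an algorithm that solves $O(\beta^d)$ linear programs. With Dudley's approximation of the unit ball [Dud], that algorithm takes time $O^*(\beta^{(d-1)/2}n)$.

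For zonotopes $\sum_{i=1}^n[0,1]g_i$, given by their generators, W[1]-hardness and an $n^{o(d)}$ lower bound under ETH were proved in 2026. See [D+], which also describes several concurrent proofs. The best upper bound is $O^*(n^{d-1})$, again by vertex enumeration.

None of these lower bounds determines the constant in the exponent.

### New results

**Theorem 1.** Let $\alpha>0$. Suppose that, for infinitely many $d$, $\mathrm{Normmax}_p$ in $\mathbb R^d$ can be solved in time $O^*(n^{\alpha d})$. Then for all $w$ and $\delta>0$, $w$-SAT on $M$ variables can be solved in time $O(2^{(2\alpha+\delta)M})$.

Consequently, under SETH, for every $\delta>0$ and every sufficiently large fixed $d$, there is no $O^*(n^{(1/2-\delta)d})$ algorithm. This holds even for inputs with $O(\log n)$-bit numbers.

The first statement is unconditional. It also implies the ETH bound of [KKW], now for all rational $p>1$.

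**Theorem 2.** Assume SETH. For every $\delta\in(0,1/2)$ there are $c=\Omega(\delta^3)$ and $d_0=O(\delta^{-2})$ such that for no $d\ge d_0$ can a $\beta$-approximation be computed in time $O^*(\beta^{(1/2-\delta)d}\,n^{cd})$.

**Theorem 3.** Assume SETH and let $\delta>0$.

- (a) For no $d\ge6$ can $\mathrm{Normmax}_p$ be solved in time $O^*(n^{\lfloor d/3\rfloor-\delta})$. For polytopes in $\mathbb R^5$ that need not be symmetric, time $O^*(n^{2-\delta})$ is impossible, so the exponent $2$ is optimal there.
- (b) For no $d\ge3$ can the $\ell_p$-norm be maximized over a zonotope with $n$ generators in $\mathbb R^d$ in time $O^*(n^{d-1-\delta})$.

**Corollary.** The lower bounds of Theorems 1 and 2 hold for the $\ell_p$-circumradius and $\ell_p$-diameter of a polytope given by $n$ inequalities. They also hold for the inradius and width, in the dual norm, of the convex hull of $n$ points.

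*Proof.* Our hard polytopes are full-dimensional and $0$-symmetric, so we can write $P=\{x:a_j\cdot x\le1\}$. Let $\mu=\max_P\|x\|_p$. Then $P$ has circumradius $\mu$ and diameter $2\mu$. Its polar $\operatorname{conv}\{a_j\}$ has inradius $1/\mu$ and width $2/\mu$ in the dual norm. ∎

For the Euclidean width of $n$ points, this matches, up to $o(d)$ in the exponent, the exact $O(n^{\lceil d/2\rceil})$ algorithm [Chan] and the $O(n\log\beta+\beta^{(d-1)/2+\delta})$ approximation algorithm [AFM].

### Methods and credit

A product of $d/2$ polygons, as used in [KKW], has enough vertices to represent all truth assignments. The difficulty is to check the formula with only linearly many further inequalities. We deform the product slightly, in the spirit of deformed products [AZ], so that the displacements of its vertices carry out a linear recurrence. This is Lemma 2, the main new step.

The recurrence checks many clauses in parallel by Chinese remaindering. Packing bits this way and enumerating the possible outputs is due to Williams [Wil] and Chen [Chen]. Saha, Xu and Ye [SXY], building on OpenAI's unit-distance construction, used towers of number fields to make the packing overhead constant for inner products. We need a version for longer products and prove it in Lemma 3. A Taylor expansion is also used in [D+] to pass from $p=2$ to general $p$.

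Theorems 2 and 3 use a second, elementary encoding, given in Section 6.

## 2. Preliminaries

We write $[N]=\{1,\dots,N\}$, and $|\cdot|$ for the Euclidean norm.

SETH states that for every $\delta>0$ there is a $w$ such that $w$-SAT has no $O(2^{(1-\delta)M})$ algorithm. A *$(w,\Delta)$-formula* is a CNF formula whose clauses have between $1$ and $w$ literals, on distinct variables, and in which each variable occurs at most $\Delta$ times.

The sparsification lemma [IPZ] states that for all $w$ and $\delta>0$ there is a $\Delta$ such that $w$-SAT reduces, in time $2^{\delta M}\mathrm{poly}(M)$, to a disjunction of $2^{\delta M}$ such formulas on the same variables. So it suffices to give algorithms for $(w,\Delta)$-formulas, for arbitrary constants $w,\Delta$.

We always color the variables greedily with $L=w\Delta$ colors so that **the variables of each clause have distinct colors**.

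A *paraboloid instance* of size $B\geq2$ is a possibly empty polytope $Q\subseteq[-B,B]^e$ given by inequalities with $O(\log B)$-bit rational coefficients. Its coordinates are $(x,z,y)\in\mathbb R^k\times\mathbb R^k\times\mathbb R^{e-2k}$, with $k\ge1$. Put
$$\Phi=\sum_{i=1}^k(x_i^2-z_i).$$
The instance is YES if $\Phi\ge0$ somewhere on $Q$, and NO if $\Phi<-1/B$ everywhere on $Q$.

**Lemma 1.** A paraboloid instance with $n$ inequalities reduces in time $n\,\mathrm{polylog}B$ to $\ell_p$-norm maximization with $O(n)$ inequalities and $O(\log B)$-bit numbers. The result can be taken to be a general polytope in dimension $e$, or a full-dimensional $0$-symmetric polytope in any fixed dimension $d\ge e+1$.

*Proof.* Let $\psi$ be the invertible affine map
$$(x_i,z_i)\mapsto\bigl(1+\rho x_i,\;1-\rho x_i-(p-1)\rho^2z_i\bigr),\qquad y\mapsto\rho^3y .$$
For small $\rho B$, Taylor's theorem gives
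$$\|\psi(x,z,y)\|_p^p=2k+p(p-1)\rho^2\Phi+O(\rho^3B^3)\quad\text{on }Q.$$
Take $\rho$ to be a small constant times $B^{-4}$. Then $P=\psi(Q)\subseteq[-2,2]^e$, and the threshold $\gamma=2k-p(p-1)\rho^2/(2B)>0$ separates YES from NO.

For the symmetric version, first pad $y$ with zero coordinates so that $e=d-1$. Write $P=\{\zeta:a_j\cdot\zeta\le b_j\}$ with integer data, and let $m=1+\max_j(2\|a_j\|_1+|b_j|)$. Define
$$P'=\{(\zeta,\tau):\ \|\zeta\|_\infty\le2,\ |\tau|\le1,\ |a_j\cdot\zeta-(b_j-m)\tau|\le m\ \text{ for all }j\}.$$
This polytope is symmetric and full-dimensional. Its sections at $\tau=\pm1$ are $\pm P$. By Cramer's rule there is a $B'=B^{O(1)}$ such that every vertex has $|\tau|=1$ or $|\tau|\le1-1/B'$.

Scale the last coordinate by an integer $H=B^{O(1)}$ for which $H^p$ is an integer and $H^p\ge e2^pB'$. Vertices of the second kind now have $p$-th power norm at most $H^p$. The maximum is attained at a vertex, so it is at least $H^p+\gamma$ exactly when $\max_P\|\zeta\|_p^p\ge\gamma$. ∎

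## 3. A polytope that runs a linear recurrence

Fix constants $D,g$ and put $k=Dg$. A *program* consists of linear forms $A_{j,i,t}(y_0,\dots,y_{j-1})$, for $j\in[D]$, $i\in[g]$, $t\in[N]$, and a linear form $C(y_0,\dots,y_D)$. A *choice* $(t_{ji})\in[N]^k$ determines the values
$$y_0=1,\qquad y_j=\sum_{i=1}^gA_{j,i,t_{ji}}(y),$$
and the *output* $C(y)$.

**Lemma 2.** Consider a program with rational $O(\log B)$-bit coefficients. Here the integer $B\ge\max(N,2)$ bounds the $\ell_1$-norm of every coefficient vector, and every $|y_j|$ under every choice. For each $T\in[gN]^D$ one can construct, in time $N\,\mathrm{polylog}B$, a paraboloid instance $Q_T$ of dimension $2k$ and size $B^{O(1)}$, with $O(N)$ inequalities, such that:

1. If some choice has $|C(y)|\le1$, then some $Q_T$ is YES.
2. If every choice has $|C(y)|>2$, then every $Q_T$ is NO.

*Proof.* The coordinate $x_{ji}$ will equal $t_{ji}$ plus a displacement of order $\eta$. Summing over $i$ and subtracting $T_j=\sum_i t_{ji}$ exposes the total displacement to later inequalities. The displacements change $\Phi$ only at order $\eta^2$, which leaves too little slack to falsify the recurrence.

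Set
$$\nu=\frac1{B(2gB)^D},\qquad \eta=\frac{\nu}{204kB^4},\qquad \xi=\eta B^2 .$$
The variables are $x_{ji}$ and $z_{ji}$. Define the affine functions
$$Y_0=1,\qquad Y_j=\frac1\eta\Bigl(\sum_i x_{ji}-T_j\Bigr).$$
Let $Q_T$ be given by
$$\tfrac12\le x_{ji}\le N+\tfrac12,\qquad z_{ji}\le(N+1)^2,\qquad |Y_j|\le B,\qquad |C(Y)|\le1, \tag{1}$$
$$z_{ji}\ \ge\ 2tx_{ji}-t^2+\tfrac34\,\bigl|x_{ji}-t-\eta A_{j,i,t}(Y)\bigr|\qquad\text{for all }j,i,t. \tag{2}$$
Each condition (2) is a pair of linear inequalities. The case $t=1$ gives $z_{ji}\ge0$, so $Q_T$ is bounded. By (1), $|\eta A_{j,i,t}(Y)|\le\xi$ for all $j,i,t$.

*Proof of 1.* Given the choice, put
$$T_j=\sum_it_{ji},\qquad x_{ji}=t_{ji}+\eta A_{j,i,t_{ji}}(y),\qquad z_{ji}=2t_{ji}x_{ji}-t_{ji}^2 .$$
Then $Y=y$, the conditions (1) hold, and $\Phi=\sum(x_{ji}-t_{ji})^2\ge0$. Condition (2) is an equality for $t=t_{ji}$. If $u=|t-t_{ji}|\ge1$, then, since $\xi\le1/14$,
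$$z_{ji}-(2tx_{ji}-t^2)=(x_{ji}-t)^2-(x_{ji}-t_{ji})^2\ge u^2-2u\xi\ge\tfrac34(u+2\xi).$$
This implies (2).

*Proof of 2.* Suppose that a point of $Q_T$ has $\Phi\ge-\xi^2$. Let $t_{ji}\in[N]$ be nearest to $x_{ji}$, and put
$$u_{ji}=|x_{ji}-t_{ji}|\le\tfrac12,\qquad e_{ji}=|x_{ji}-t_{ji}-\eta A_{j,i,t_{ji}}(Y)|\ge u_{ji}-\xi .$$
We have $u_{ji}^2\le16\xi^2+\frac23e_{ji}$. This is clear if $u_{ji}\le4\xi$. Otherwise $e_{ji}\ge\frac34u_{ji}$, and so $u_{ji}^2\le\frac12u_{ji}\le\frac23e_{ji}$. Hence (2) gives
$$x_{ji}^2-z_{ji}\le u_{ji}^2-\tfrac34e_{ji}\le16\xi^2-\tfrac1{12}e_{ji}.$$
Summing over $j$ and $i$ yields
$$\sum e_{ji}\le12(16k+1)\xi^2\le204k\xi^2=\eta\nu. \tag{3}$$

The integer
$$T_j-\sum_it_{ji}=\sum_i(x_{ji}-t_{ji})-\eta Y_j$$
has absolute value at most $g\xi+\eta\nu+\eta B<1$, so it is zero. Thus $\eta Y_j=\sum_i(x_{ji}-t_{ji})$, and (3) gives
$$\Bigl|Y_j-\sum_iA_{j,i,t_{ji}}(Y)\Bigr|\le\nu .$$

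Let $y$ be the true values for the choice $(t_{ji})$, and let $E_j=\max_{h\le j}|Y_h-y_h|$. Then $E_0=0$ and $E_j\le\nu+gBE_{j-1}$. Hence $E_D\le\nu(2gB)^D=1/B$, and $|C(y)|\le|C(Y)|+1\le2$.

So under the hypothesis of 2 we have $\Phi<-\xi^2$ on every $Q_T$. Since $\xi^{-2}=B^{O(1)}$, the lemma follows. ∎

## 4. Packing bits into algebraic integers

We use three known results.

- **Towers.** There are a prime $\ell$, an integer $\kappa$, and totally real fields $\mathbb Q=K_0\subset K_1\subset\cdots$ with $[K_j:\mathbb Q]=2^j$ and $\operatorname{disc}K_j\le\kappa^{2^j}$, in all of which $\ell$ splits completely. This follows from Golod–Shafarevich theory. See [LPZ, Proposition 4], where it is derived from a theorem of Hajir, Maire and Ramakrishna.
- **Lattices.** For a lattice of rank $R$, the covering radius times the length of a shortest nonzero dual vector is at most $R/2$ [Ban]. Closest vectors can be found deterministically in time $2^{O(R)}$ times a polynomial in the input size [MV].
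- **Number fields.** Polynomials over number fields can be factored in polynomial time. Given an order and the prime factors of its discriminant, the ring of integers can be computed in polynomial time [Len, BL].

**Lemma 3.** There is an absolute constant $c_0$ with the following property. Let $S\ge2$ and $J\ge1$ be integers and let $R$ be a power of two. Let $q$ be the least power of $\ell$ exceeding $S$, and put $U=S^{c_0J}$. In time $O(U^R)$ one can compute:

- the ring of integers $\mathcal O$ of a totally real field of degree $R$, and a ring homomorphism $\pi:\mathcal O\to(\mathbb Z/q)^R$;
- elements $\langle b\rangle\in\mathcal O$, for $b\in\{0,1\}^R$, with $\pi(\langle b\rangle)=b$ and $\langle0\rangle=0$;
- the set $\Gamma$ of all sums of at most $S$ products, each of at most $J$ elements $\langle b\rangle$.

Moreover $|\Gamma|\le U^R$. For every real embedding $\sigma$ and all distinct $a,a'\in\Gamma$, we have $|\sigma a|\le U^R$ and $|\sigma a-\sigma a'|\ge U^{-R}$.

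*Proof.* Call a field of degree $R$ *good* if it is totally real, its discriminant is at most $\kappa^R$, and $\ell$ splits completely in it. View its ring of integers $\mathcal O$ as a lattice with $\|a\|^2=\sum_\sigma(\sigma a)^2=\operatorname{Tr}(a^2)$.

A nonzero $a\in\mathcal O$ has $\prod_\sigma|\sigma a|\ge1$. Hence $\max_\sigma|\sigma a|\ge1$ and, by AM–GM, $\|a\|\ge\sqrt R$. The dual lattice is the inverse different. Its nonzero elements have $\prod_\sigma|\sigma a|\ge\kappa^{-R}$, and hence length at least $\sqrt R/\kappa$. So the covering radius of $\mathcal O$ is at most $\kappa\sqrt R/2$. Therefore, for every integer $q'\ge1$,
$$\text{every class of }\mathcal O/q'\mathcal O\text{ contains an element of length at most }q'\kappa\sqrt R. \tag{4}$$
A shortest element of a class is found by one closest-vector computation.

*Finding a good field.* Let $K\subset K'$ be good fields of degrees $R$ and $2R$. In the maximum norm, the successive minima of $\mathcal O_{K'}$ are at least $1$. By Minkowski's second theorem their product is at most $\kappa^R$. So the $(R+1)$-st minimum is at most $\kappa$. Hence some $\omega\in\mathcal O_{K'}\setminus K$ has all its conjugates in $[-\kappa,\kappa]$.

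Let $\omega'$ be the conjugate of $\omega$ over $K$, and put $a=(\omega-\omega')^2\in\mathcal O_K$. Then $K'=K(\sqrt a)$ and $\|a\|\le4\kappa^2\sqrt R$. Put $q_0=9\kappa^2$. Nonzero elements of $q_0\mathcal O_K$ are longer than $2\|a\|$, so $a$ is the unique shortest element of its class modulo $q_0$.

Start from $\mathbb Q$ and build lists of good fields, doubling the degree at each step. For each listed field $K$ of degree $R$ and each of the $q_0^R$ classes, compute a shortest representative $a$. If $a$ is not a square, form the order $\mathcal O_K[\sqrt a]$. By (4), its discriminant $(\operatorname{disc}K)^2\operatorname{Norm}(4a)$ has absolute value $2^{O(R)}$. Factor it by trial division and compute the ring of integers.

Keep the new field if it is good. It is totally real exactly when the trace form is positive definite. The prime $\ell$ splits completely exactly when $x^\ell\equiv x\pmod\ell$ on an integral basis. Store each ring by its multiplication table in an LLL-reduced basis, which takes $\mathrm{poly}(R)$ bits.

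By induction, the list for degree $R=2^j$ contains $K_j$. It has at most $q_0^{1+2+\dots+R/2}\le q_0^R$ entries. So a good field of degree $R$ is found in time $2^{O(R)}$.

*The encoding.* Complete splitting gives $\mathcal O/q\mathcal O\cong(\mathbb Z/q)^R$. Compute $\pi$ by searching this ring exhaustively for its primitive idempotents. Let $\langle b\rangle$ be a shortest preimage of $b$. By (4), the mean of $|\sigma\langle b\rangle|$ over $\sigma$ is at most $q\kappa$.

*The set $\Gamma$.* The function $\mu(a)=\frac1R\sum_\sigma|\sigma a|^{1/J}$ is subadditive. By Hölder's inequality, it is at most $q\kappa$ on a product of at most $J$ elements $\langle b\rangle$. So $\mu\le2A$ on $\Gamma$ and on $\Gamma-\Gamma$, where $A=Sq\kappa=O(S^2)$.

Let $a\in\mathcal O$ satisfy $\mu(a)\le2A$, and put $u_\sigma=\lfloor|\sigma a|^{1/J}\rfloor+1$. Then
$$|\sigma a|<u_\sigma^J,\qquad \sum_\sigma u_\sigma\le3AR,\qquad \prod_\sigma u_\sigma^J\le(3A)^{JR}.$$
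Thus $|\sigma a|\le(3A)^{JR}$. If $a\ne0$, then $\prod_\sigma|\sigma a|\ge1$ also gives $|\sigma a|\ge(3A)^{-JR}$.

There are at most $\binom{3AR}{R}\le(9A)^R$ possible vectors $(u_\sigma)$. Each confines $(\sigma a)_\sigma$ to at most $2^R(3A)^{JR}$ half-open unit cubes. Each such cube contains at most one point of $\mathcal O$. Hence $|\Gamma|\le S^{O(JR)}$.

To compute $\Gamma$, list the $2^{O(JR)}$ products and form $S$ successive sumsets, removing duplicates each time. Every intermediate set lies in $\Gamma$. ∎

## 5. Proof of Theorem 1

Take a $(w,\Delta)$-formula on $M$ variables and put $g=\lceil4/\delta\rceil$. Let $d$ be a large dimension for which the assumed algorithm exists. Put
$$D=\lfloor(d-1)/(2g)\rfloor\ge2L,\qquad k=Dg,\qquad m=\lceil M/(D-L)\rceil .$$

**Groups and blocks.** Cut each color class into as few *groups* of at most $m$ variables as possible. There are at most $M/m+L\le D$ groups. Add empty groups to get exactly $D$, and number them in order of nondecreasing color.

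Cut group $j$ into $g$ *blocks* $(j,i)$ of at most $\lceil m/g\rceil$ variables. Let $N=2^{\lceil m/g\rceil}$. For each block, fix a surjection from $[N]$ onto its truth assignments. A choice $(t_{ji})\in[N]^k$ then describes an assignment of all variables, and every assignment arises.

**Slots.** Let $R$ be the least power of two with $R\ge w\Delta m$. Each clause shares a group with fewer than $R$ other clauses. So we can greedily place the clauses in $R$ *slots* such that clauses in the same slot meet disjoint sets of groups. Each slot has at most $D$ clauses. A clause has at most one literal in each group, because groups are monochromatic.

Apply Lemma 3 with this $R$, with $J=L+1$ and with $S=(k+1)^L$. Note that $q>D$.

**The program.** For $0\le h<j$, define $b_{j,i,h,t}\in\{0,1\}^R$ as follows. Its coordinate $s$ is $1$ exactly when slot $s$ contains a clause such that

- the clause has a literal in block $(j,i)$, and this literal is false under $t$; and
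- the last group before $j$ that the clause meets is $h$, where $h=0$ means that there is none.

Define $b_h\in\{0,1\}^R$ to have coordinate $s$ equal to $1$ exactly when slot $s$ contains a clause whose last group is $h$. Consider the following program over $\mathcal O$:
$$A_{j,i,t}(y)=\sum_{h<j}\langle b_{j,i,h,t}\rangle\,y_h,\qquad C(y)=\sum_{h=1}^D\langle b_h\rangle\,y_h .$$

Fix a choice, and suppose that a clause in slot $s$ meets group $j$. It is the only such clause in that slot. So $\pi(y_j)_s$ equals $\pi(y_h)_s$, for its preceding group $h$, if its literal in group $j$ is false, and equals $0$ otherwise. By induction, $\pi(y_j)_s$ is the indicator that all its literals in groups up to $j$ are false.

Hence $\pi(C(y))_s$ is the number of false clauses in slot $s$, modulo $q$. Since $q>D$,
$$\text{the assignment satisfies the formula}\iff\pi(C(y))=0. \tag{5}$$

The coefficient $\langle b_{j,i,h,t}\rangle$ is zero unless $h=0$ or group $h$ has a smaller color than group $j$. Expanding the recurrence therefore writes $C(y)$ as a sum over sequences of blocks with strictly increasing colors. There are at most $S$ such sequences, and each contributes a product of at most $J$ elements $\langle b\rangle$. Thus $C(y)\in\Gamma$ for every choice.

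**The reduction.** Fix a real embedding of $\mathcal O$. For each $a\in\Gamma$ with $\pi(a)=0$, take the corresponding real program with output form
$$4U^R\bigl(C(y)-ay_0\bigr).$$
Its output is $0$ if $C(y)=a$, and has absolute value at least $4$ otherwise.

For each choice, the output is a polynomial of constant size in coefficients of magnitude $2^{O(M)}$. So we can round the coefficients to $O(M)$-bit rationals while changing every output by at most $1$. Lemma 2 then applies with $B=2^{O(M)}$.

For every such $a$ and every $T\in[gN]^D$, Lemmas 2 and 1 give an instance of $\mathrm{Normmax}_p$ in dimension $d\ge2k+1$. It has $n=\Theta(N)$ inequalities, and its numbers have $O(M)=O(\log n)$ bits. By (5), the formula is satisfiable if and only if one of these instances has answer yes.

**Running time.** We may assume $\alpha d\ge1$. The total time is at most
$$U^R\cdot(gN)^D\cdot N^{\alpha d}\cdot\mathrm{poly}(M).$$
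We have $\log_2N=M/(g(D-L))+O(1)$. Up to additive constants, the base-2 logarithms of the first three factors are at most
$$O_{w,\Delta,\delta}\Bigl(\frac{\log d}{d}\Bigr)M,\qquad \frac{2M}{g}\le\frac\delta2M,\qquad \frac{\alpha d}{g(D-L)}M .$$
As $d\to\infty$, the first coefficient tends to $0$ and the last tends to $2\alpha$. So for large enough $d$ the time is $O(2^{(2\alpha+\delta)M})$. Since $\delta$ was arbitrary, sparsification gives the claim for $w$-SAT. ∎

## 6. A second encoding

Fix constants $r\ge2$ and $g\ge1$, and take a $(w,\Delta)$-formula with $M$ large. The symbols $N$, $b$ and $q$ are redefined from here on, and $C$ denotes a clause.

Put $b=\lceil2\log_2M\rceil$. Cut each color class into *packets* of at most $rgb$ variables, using at most $M/(rgb)+L$ packets in total. Give the packets distinct primes from $(2^b,2^{b+1})$; there are enough by the prime number theorem. The product $N$ of these primes satisfies
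$$N\le2^{M/(rg)+o(M)}. \tag{6}$$

Split each packet into $rg$ cells $(i,j)$ of at most $b$ variables. Let $G=\{0,\dots,N-1\}^g$. An array $X=(X_1,\dots,X_r)\in G^r$ defines an assignment: cell $(i,j)$ of the packet with prime $q$ receives the low-order binary digits of $X_{ij}\bmod q$. By the Chinese remainder theorem, every assignment arises.

For a real array $X$, let $X(s)\in\mathbb R^g$ be the vector polynomial of degree less than $r$ with $X(i)=X_i$ for $i\in[r]$. It depends linearly on $X$.

The Lagrange polynomials for the nodes $1,\dots,r$ take integer values at integers, and their denominators divide $(r-1)!$. So for $X\in G^r$ and $s\in\mathbb Z$, the vector $X(s)$ is integral. Moreover, for primes $q>r$,
$$s\equiv i\pmod q\quad\Longrightarrow\quad X(s)\equiv X_i\pmod q .$$

The variables of a clause $C$ lie in distinct packets. Hence there is an integer $s_C$, with $0\le s_C<2^{(b+1)w}=\mathrm{poly}(M)$, such that $s_C\equiv i\pmod q$ whenever $C$ has a variable in a cell $(i,j)$ of the packet with prime $q$. The vector $X(s_C)$ then determines the values of all variables of $C$.

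Choose an integer $V=N\,\mathrm{poly}(M)$, $V\geq N$, that bounds $\|X(s)\|_\infty$ for all $X\in G^r$, at all $s_C$ and all $s\in[1,r+1]$. We obtain explicit sets $\mathrm{Bad}_C\subseteq\mathbb Z^g\cap[-V,V]^g$ such that
$$X\in G^r\text{ falsifies }C\iff X(s_C)\in\mathrm{Bad}_C. \tag{7}$$

To make (7) linear, we introduce a real polynomial $h$ of degree at most $2r-2$, intended to equal $|X(s)|^2$. Its $2r-1$ coordinates are $h(1),h(\frac32),h(2),\dots,h(r)$. Put $E(s)=h(s)-|X(s)|^2$. A *test* is the affine function of $(X,h)$ given by
$$\Lambda_{s,t,\chi}=h(s)-2t\cdot X(s)+|t|^2-\chi=E(s)+|X(s)-t|^2-\chi,$$
for one of the following triples $(s,t,\chi)$:

- $s=s_C$ for a clause $C$, $t\in\mathrm{Bad}_C$, and $\chi=1$;
- $s=i+\frac12$ with $i\in[r]$, $t\in\frac1{2^{r-1}(r-1)!}\mathbb Z^g\cap[-V,V]^g$, and $\chi=0$.

There are at most $N^g\,\mathrm{poly}(M)$ tests. In the second family, $t$ ranges over a set containing $X(s)$ for every $X\in G^r$.

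**Lemma 4.** There is $\theta=1/\mathrm{poly}(M)\le1$ such that the following hold.

- (a) If $X\in G^r$ satisfies the formula and $h=|X(\cdot)|^2$, then all tests take values in $[0,4gV^2]$.
- (b) Let $X^*\in G^r$. Suppose that a real pair $(X,h)$ has $|X_i-X_i^*|\le\theta$ and $|E(i)|\le\theta$ for all $i\in[r]$, and that all tests are at least $-\theta$. Then $X^*$ satisfies the formula.

*Proof.* Part (a) follows from (7), since distinct integer vectors are at distance at least $1$.

For (b), the test with $s=i+\frac12$ and $t=X^*(s)$ gives $E(i+\frac12)\ge-O(\theta)$. Since $\deg E\le2r-2$,
$$\sum_{j=0}^{2r-1}(-1)^j\binom{2r-1}{j}E(1+j/2)=0 .$$
The terms with even $j$ are $O(\theta)$. So a fixed positive combination of the values $E(i+\frac12)$ is $O(\theta)$. Together with their lower bounds, this shows that each of them is $O(\theta)$ in absolute value.

Interpolation now gives $|E(s_C)|\le\theta\,\mathrm{poly}(M)$ and $|X(s_C)-X^*(s_C)|\le\theta\,\mathrm{poly}(M)$. If $X^*$ falsified $C$, the test with $t=X^*(s_C)$ would be at most $-1+\theta\,\mathrm{poly}(M)$. This is less than $-\theta$ for a suitable $\theta$. ∎

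## 7. Proof of Theorem 2

Put
$$g=\lceil12/\delta\rceil,\qquad c=\frac{\delta}{g(g+3)},\qquad d_0=2(g+3)(g+4).$$
For $d\ge d_0$, use Section 6 with $r=\lfloor d/(g+3)\rfloor\ge2(g+4)$. Let $\varepsilon$ be a sufficiently small constant times $\theta^2/V^2$.

**The polytope.** For $u\in\mathbb R^g$ and $v\in\mathbb R$, write $f(u,v)=\|u\|_p^p+|v|^p$. Let $A=g2^{\lceil p\rceil}+1$. For $t\in G$, put $u(t)=\mathbf 1+t/N\in[1,2]^g$, and choose an $O(M)$-bit rational $v(t)\ge0$ with
$$A-\varepsilon\le f(u(t),v(t))\le A .$$

Let $W\subset\mathbb R^{g+3}$ be the convex hull of the *main points* $(u(t),v(t),|t|^2,1)$, their negatives, and the standard basis vectors multiplied by $\pm\frac12$. It is symmetric and full-dimensional. It has $O(N^{g(g+3)})$ facets, which can be found by brute force in time $N^{g(g+4)}\mathrm{poly}(M)$. By convexity, $f\le A$ on $W$.

The variables of our polytope are $u_i\in\mathbb R^g$ and $v_i\in\mathbb R$ for $i\in[r]$, the polynomial $h$, and a scalar $\tau$. These are $r(g+3)$ coordinates. Write $X_i=N(u_i-\tau\mathbf 1)$ and $m=2gV^2$. Impose
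$$(u_i,v_i,h(i),\tau)\in W\quad(i\le r),\qquad |h(i+\tfrac12)|\le gV^2\quad(i<r),$$
$$\bigl|h(s)-2t\cdot X(s)+(|t|^2-\chi-m)\tau\bigr|\le m\quad\text{for every test }(s,t,\chi). \tag{8}$$
At $\tau=1$, condition (8) says $0\le\Lambda\le4gV^2$. In general it implies $\Lambda\ge-(1-\tau)(m+1)$.

Add coordinates ranging over $[-1,1]$ to reach dimension $d$. Scale these and the coordinates of $h$ so that together they contribute at most $\varepsilon$ to the $p$-th power of the norm. The resulting polytope $P$ is symmetric and full-dimensional, and it has $n\le N^{g(g+3)}\mathrm{poly}(M)$ inequalities. Put $Z=rA+1$.

**Completeness.** If the formula is satisfiable, Lemma 4(a) gives a point of $P$ with $\tau=1$ and $p$-th power norm at least $Z-r\varepsilon$.

**Soundness.** Suppose that a point of $P$ has $p$-th power norm at least $Z-(r+1)\varepsilon$. By symmetry, assume $\tau\ge0$. Since $f(u_i,v_i)\le A$ and $\tau\le1$, we get
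$$f(u_i,v_i)\ge A-O(\varepsilon),\qquad \tau\ge1-O(\varepsilon).$$
In particular, all tests are at least $-O(\varepsilon V^2)$.

Fix $i$ and write $(u_i,v_i,h(i),\tau)$ as a convex combination of the points defining $W$. The points that are not main have last coordinate at most $\frac12$, so their total weight is $O(\varepsilon)$. Remove them and renormalize. This gives a random $t\in G$ with
$$(u_i,v_i)=\mathbb E\,(u(t),v(t))+O(\varepsilon),\qquad X_i=\mathbb E\,t+O(\varepsilon N),\qquad h(i)=\mathbb E|t|^2+O(\varepsilon N^2).$$

Write $\operatorname{Var}t=\mathbb E|t-\mathbb Et|^2$. The function $u^p$ is strongly convex on $[1,2]$, and $|v|^p$ is convex. Hence
$$A-O(\varepsilon)\le f\bigl(\mathbb Eu(t),\mathbb Ev(t)\bigr)\le A-\Omega(\operatorname{Var}t/N^2).$$
So $\operatorname{Var}t=O(\varepsilon N^2)$. Some point of $G$ lies within $\sqrt{\operatorname{Var}t}$ of $\mathbb Et$. Therefore $\operatorname{dist}(X_i,G)=O(\sqrt\varepsilon N)$, and also $|E(i)|=O(\varepsilon N^2)$. By the choice of $\varepsilon$, Lemma 4(b) applies, and the formula is satisfiable.

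**Running time.** A $\beta$-approximation with $\beta=\lceil2pZ/\varepsilon\rceil=N^2\mathrm{poly}(M)$ distinguishes the two cases. The algorithm excluded by the theorem would compute it in time
$$N^{(1-2\delta)d+cg(g+3)d}\,\mathrm{poly}(M)=N^{(1-\delta)d}\,\mathrm{poly}(M).$$
We have
$$\frac{d}{rg}\le\Bigl(1+\frac1r\Bigr)\Bigl(1+\frac3g\Bigr)\le(1+\delta/4)^2,\qquad (1-\delta)(1+\delta/4)^2<1-\delta/2 .$$
By (6), the algorithm takes time $O(2^{(1-\delta/2)M})$. Building $P$ takes time at most $2^{M/2+o(M)}$. These exponents do not depend on $w$ and $\Delta$, which contradicts SETH. ∎

## 8. Proof of Theorem 3

Use Section 6 with $g=1$, so that $N\le2^{M/r+o(M)}$. In both parts we build one instance with $n\le N\,\mathrm{poly}(M)$ and $O(M)$-bit numbers, in time $N\,\mathrm{poly}(M)$. We may assume $\delta<1$. An $O^*(n^{r-\delta})$ algorithm would then decide $(w,\Delta)$-formulas in time $2^{(1-\delta/r)M+o(M)}$ for all $w,\Delta$, contradicting SETH.

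### Part (a)

Impose the following conditions on $(X,h)$:

- $(X_i,h(i))\in\operatorname{conv}\{(t,t^2):t\in G\}$ for $i\le r$;
- $|h(i+\frac12)|\le V^2$ for $i<r$;
- every test is nonnegative.

With $x_i=X_i$ and $z_i=h(i)$, this is a paraboloid instance of dimension $3r-1$ and size $2^{O(M)}$. Its objective is $\Phi=-\sum_iE(i)$. If the formula is satisfiable, the instance is YES by Lemma 4(a).

Each $E(i)$ is the variance of a distribution on $G$ with mean $X_i$, so $E(i)\ge\operatorname{dist}(X_i,G)^2$. Thus a point with $\Phi\ge-\theta^2$ implies satisfiability by Lemma 4(b).

Now apply Lemma 1. Take $r=\lfloor d/3\rfloor$ for symmetric polytopes, and $r=2$ for general polytopes in $\mathbb R^5$.

### Part (b)

Take $r=d-1$. Let $I$ be the disjoint union of $[r]$ and the set of clauses. For $i\in[r]$, put $s_i=i$ and $G_i=G$. For a clause $C$, put $G_C=(\mathbb Z\cap[-V,V])\setminus\mathrm{Bad}_C$. If some $G_C$ is empty, the formula is unsatisfiable.

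For $\iota\in I$, list $G_\iota$ as $t_0<\dots<t_m$ and define the translated planar zonotope
$$Z_\iota=(t_0,t_0^2)+\sum_{j=1}^m[0,1]\,(t_j-t_{j-1},\ t_j^2-t_{j-1}^2).$$
The generators have increasing slopes. So the lower boundary of $Z_\iota$ is the polygonal chain through the points $(t_j,t_j^2)$. If $(y,z)\in Z_\iota$ and $t_{j-1}\le y\le t_j$, then $z-y^2\ge(y-t_{j-1})(t_j-y)$. Hence
$$z-y^2\ge\operatorname{dist}(y,G_\iota)^2\quad\text{on }Z_\iota. \tag{9}$$

Let $\Pi$ be the orthogonal projection of $\mathbb R^I$ onto the $r$-dimensional subspace $\{(X(s_\iota))_\iota:X\in\mathbb R^r\}$. On the product $\prod_\iota Z_\iota$, consider
$$\Psi(y,z)=|\Pi y|^2-\sum_\iota z_\iota=-|y-\Pi y|^2-\sum_\iota(z_\iota-y_\iota^2).$$
A satisfying $X$ gives $\Psi=0$, at $y_\iota=X(s_\iota)$ and $z_\iota=y_\iota^2$.

Conversely, suppose that $\Psi\ge-\theta^2$ at some point. By (9), there are $X\in\mathbb R^r$ and $t^*_\iota\in G_\iota$ with $|X(s_\iota)-t^*_\iota|\le2\theta$ for all $\iota$. Put $X^*=(t_1^*,\dots,t_r^*)\in G^r$. Then $|X^*(s_C)-t_C^*|\le\theta\,\mathrm{poly}(M)$, which is less than $1$ after decreasing $\theta$ by a polynomial factor if necessary. Both numbers are integers, so they are equal. By (7), $X^*$ satisfies the formula.

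Let $F:\mathbb R^I\to\mathbb R^d$ be $\Pi$ followed by a linear isometry onto the hyperplane $\mathbf 1^\perp$. It can be computed to any precision by Gram–Schmidt. Define the affine map
$$\psi(y,z)=\mathbf 1+\rho Fy-\frac{p-1}{2d}\,\rho^2\Bigl(\sum_\iota z_\iota\Bigr)\mathbf 1 .$$
Let $B=2^{O(M)}$ bound $|y|$ and $\sum|z_\iota|$ on the product. Taylor's theorem gives
$$\|\psi(y,z)\|_p^p=d+\tfrac12p(p-1)\rho^2\,\Psi(y,z)+O(\rho^3B^3).$$
Take $\rho$ to be a small constant times $\theta^2/B^3$. Then the threshold $d-\frac14p(p-1)\rho^2\theta^2$ separates satisfiable from unsatisfiable formulas, with margin $2^{-O(M)}$.

The image of the product under $\psi$ has the form $a+Z'$, where $Z'=\sum_j[0,1]g_j$ has at most $N\,\mathrm{poly}(M)$ generators. This image contains $a$ and lies within $O(\rho B)$ of $\mathbf 1$. So $Z'$ lies within $O(\rho B)$ of the origin. The zonotope
$$[0,1]a+Z'=\operatorname{conv}\bigl(Z'\cup(a+Z')\bigr)$$
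therefore has the same maximum norm as $a+Z'$. Rounding its generators to $O(M)$ bits preserves the separation. ∎
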